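\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Rational plane curves with multiple points]{Counting rational plane curves with multiple points without subtraction}
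\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Enumerative geometry, rational surfaces, Gromov--Witten invariants, positive recursions, Cremona transformations, Kac--Moody root systems}
\subjclass[2020]{14N10, 14N35, 14J26}

\begin{abstract}
The genus zero Gromov--Witten invariants of the plane blown up in $r$ points count rational plane curves with assigned multiple points. Rules that compute all of them without subtraction were known for $r\leq 8$. We give a subtraction-free recursion for every $r$. It runs over the root lattice of the Kac--Moody algebra $\mathsf{E}_r$, and it comes from letting the points move along a smooth cubic and degenerating a cross-ratio. As applications, we describe the nonzero invariants in terms of roots, and we determine the growth of the invariants along the multiples of any ample class of positive anticanonical degree.
\end{abstract}

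\maketitle

\section*{Introduction}

Asking a rational plane curve to pass $m$ times through a given point imposes $m$ conditions on it. So if $m=(m_1,\dots,m_r)$ satisfies $\sum m_i\leq 3d-1$, one expects finitely many rational curves of degree $d$ which have multiplicities $m_i$ at $r$ general points and which contain $3d-1-\sum m_i$ further general points. G\"ottsche and Pandharipande \cite{GP} showed that these curves are counted, possibly with positive multiplicities, by a Gromov--Witten invariant $N_{(d;m)}$ of the blown up plane. They also extended Kontsevich's formula \cite{KM} to a recursion for all $N_{(d;m)}$. That recursion obtains these nonnegative numbers as differences, which makes it hard to see whether a given invariant vanishes or how large it is. This leads to the following problem.

\begin{enumerate}[label=(1),ref=(1)]
\item\label{Q1}
\fbox{\parbox{0.88\textwidth}{Find a rule without subtraction that determines $N_{(d;m)}$ for an arbitrary number of points and arbitrary multiplicities.}}
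\end{enumerate}

Problem \ref{Q1} has been solved for del Pezzo surfaces in several steps. Caporaso and Harris \cite{CH} treated the plane, and Mikhalkin's tropical count \cite{Mik} and the floor diagrams of Brugall\'e and Mikhalkin \cite{BM} cover the toric cases $r\leq3$. Placing points on a conic, Vakil \cite{Vak} reached $r=6$, Shoval and Shustin \cite{SS} reached $r=7$, and Brugall\'e \cite{Bru} reached $r=8$. For $r=9$, Bryan and Leung \cite{BL} found a product formula for the classes of anticanonical degree one. For arbitrary $r$ there is a tropical recursion of Parker \cite{Par}, in which multiple covers contribute with signs. McDuff and Siegel \cite{MS} related the numbers $N_{(d;m)}$ to counts of curves with local tangency conditions, and they compute the latter from the former. We do not know of an earlier rule without subtraction that covers all classes for some $r\geq 9$.

We specialize all points, including the simple ones, to a smooth cubic $\Gamma$. A curve that we want to count then meets $\Gamma$ in exactly one more point, which we blow up as well. The curve is now disjoint from $\Gamma$. Such a curve exists only if the points satisfy a linear equation in the group law of $\Gamma$, that is, if they lie on a \textit{wall}. Hence problem \ref{Q1} is contained in the following one.

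\begin{enumerate}[label=(2),ref=(2)]
\item\label{Q2}
\fbox{\parbox{0.88\textwidth}{For every class $\alpha=(d;m)$ with $\sum m_i=3d$, determine without subtraction the virtual number $n_\alpha$ of rational curves of class $\alpha$ that appear on its wall.}}
\end{enumerate}

Our main result, Theorem \ref{thm:main}, solves problem \ref{Q2} and therefore problem \ref{Q1}. Cremona transformations reduce us to explicit initial values and to classes with $m_1\geq m_2\geq\dots\geq0$ and $d\geq m_1+m_2+m_3$. For such a class we prove
\begin{align*}
P(\alpha)\, n_\alpha=\frac12\sum_{\alpha'+\alpha''=\alpha}(\alpha'\cdot\alpha'')\,(m_2m_1'-m_1m_2')^4\,n_{\alpha'}\,n_{\alpha''},
\end{align*}
where $P(\alpha)$ is an explicit positive integer and all intersection numbers $\alpha'\cdot\alpha''$ are nonnegative.

\begin{example}\label{ex:cubic}
Let $\alpha=(3;1,\dots,1)$ with nine points. Here $P(\alpha)=12$. There are $42$ splittings into a line and a conic that separate the first two points, and each contributes $2$. The other splittings occur when two of the points collide and become the node of the curve. They contribute $2\cdot 2^4+14\cdot2=60$. Thus $12\,n_\alpha=144$, and we recover the $12$ rational cubics through eight points.
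\end{example}

The main tool is the \textit{quartic relation} of Proposition \ref{prop:quartic}. It is the WDVV equation for the total space of the family of blow-ups along $\Gamma$, and it involves only the numbers $n_\alpha$ because our curves avoid $\Gamma$. Several ingredients come from earlier work. The specialization to a cubic is used in \cite{GP}, where it is attributed to Koll\'ar and to Caporaso and Harris. Counting curves that appear on walls in a family is standard for K3 surfaces \cite{BL,MP}. Lemma \ref{lem:wdvv} is a form of a well-known relation among divisors on spaces of rational curves, compare \cite{LP,dJS}. In shape, our recursion resembles those of Freudenthal and Peterson for weight and root multiplicities \cite[Chapter 11]{Kac}.

Since no terms cancel, each of them gives a lower bound. We use this to characterize the nonzero invariants in Corollary \ref{cor:roots}. Itenberg, Kharlamov and Shustin \cite{IKS} proved $\log N_{k\beta}\sim(-K\cdot\beta)\,k\log k$ under additional restrictions on the class $\beta$. Corollary \ref{cor:growth} gives a sharper statement for all ample classes with $-K\cdot\beta>0$.

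\subsection*{Future research}
Each step of our recursion divides by a positive integer, so the rule does not exhibit $N_{(d;m)}$ as the size of a set of diagrams. Whether such a set exists for all $r$ remains open. We also do not decide whether the multiplicities allowed in \cite{GP} are always one, and we do not know a version for Welschinger invariants.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation and lists the results that we quote. Section \ref{sec:walls} introduces the numbers $n_\alpha$ and compares them with the numbers $N_{(d;m)}$. The quartic relation is proved in Section \ref{sec:quartic}. The recursion and its consequences follow in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb{C}$, and cohomology has rational coefficients.

\subsection{The root lattice}

\begin{notation}
Let $I_r$ be the Picard lattice of the plane blown up in $r$ points. It has an orthogonal basis $H,E_1,\dots,E_r$ with $H^2=1$ and $E_i^2=-1$. We write $(d;m):=dH-\sum m_iE_i$, and $1^k$ stands for $k$ entries equal to $1$. A class called $\alpha'$ has coordinates $(d';m')$, and similarly for $\alpha''$. The \textit{anticanonical degree} of $\beta=(d;m)$ is $c(\beta):=3d-\sum m_i$. For $u\in\ZZ^r$ we put $\langle u,\beta\rangle:=\langle u,m\rangle=\sum u_im_i$.
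\end{notation}

\begin{definition}[Roots and reduced classes]
Let $r\geq4$ and $Q:=\{\alpha\in I_r\mid c(\alpha)=0\}$. The \textit{simple roots}
\begin{align*}
\gamma_0:=H-E_1-E_2-E_3,\qquad \gamma_i:=E_i-E_{i+1}\quad(1\leq i<r)
\end{align*}
form a basis of $Q$. Explicitly, $\alpha=(d;m)\in Q$ equals
\begin{align}\label{eq:coordinates}
d\gamma_0+(d-m_1)\gamma_1+(2d-m_1-m_2)\gamma_2+\sum_{i=3}^{r-1}(m_{i+1}+\dots+m_r)\gamma_i.
\end{align}
With the negative of the intersection form, $Q$ is the root lattice of the Kac--Moody algebra $\mathsf{E}_r$, whose Dynkin diagram is connected. The simple reflections are $s_i\alpha:=\alpha+(\alpha\cdot\gamma_i)\gamma_i$.

Let $Q^+$ be the set of nonzero classes whose coefficients in \eqref{eq:coordinates} are nonnegative. The sum of these coefficients is the \textit{height}. A class $\alpha\in Q^+$ is \textit{reduced} if $\alpha\cdot\gamma_i\geq0$ for all $i$.
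\end{definition}

\begin{lemma}\label{lem:reduced}
Let $\alpha=(d;m)$ be reduced.
\begin{itemize}
\item[(a)] We have $m_1\geq m_2\geq1$ and $d\geq m_1+m_2$.
\item[(b)] If $\alpha=\alpha'+\alpha''$ with $\alpha',\alpha''\in Q^+$, then $\alpha'\cdot\alpha''\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The inequalities $\alpha\cdot\gamma_i\geq0$ say that $m_1\geq\dots\geq m_r$ and $d\geq m_1+m_2+m_3$. Moreover $m_r\geq0$ by \eqref{eq:coordinates}. Since $\alpha\neq0$ and $\sum m_i=3d$, part (a) follows.

If $(\alpha')^2\leq0$, then $\alpha'\cdot\alpha''=\alpha'\cdot\alpha-(\alpha')^2\geq0$. The same holds if $(\alpha'')^2\leq0$. Otherwise both classes have positive square and positive degree, and (b) follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Gromov--Witten invariants and previous results}

We use the virtual classes of the spaces $\Mbar_{0,n}(Y,\beta)$ of stable maps to a smooth projective variety $Y$. They are compatible with \'etale localization and with base change in smooth families, and they satisfy the divisor and splitting axioms \cite{BF,Beh}. If the moduli space is a finite scheme and its virtual dimension is zero, then the degree of the virtual class is its length, see \cite[Proposition 3.2]{GP}.

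\begin{definition}
For $\beta\in I_r$ with $c(\beta)\geq1$, let $N_\beta$ be the genus zero Gromov--Witten invariant of the blown up plane in class $\beta$ with $c(\beta)-1$ point insertions.
\end{definition}

\begin{theorem}[G\"ottsche--Pandharipande, {\cite[Lemma 3.3, Theorem 3.6, Section 4]{GP}}]\label{thm:GP}
The following statements hold.
\begin{itemize}
\item[(a)] We have $N_{E_i}=1$. The number $N_{(d;m)}$ does not change if we permute the entries of $m$, append an entry $0$, or, in case $c(d;m)\geq2$, append an entry $1$.
\item[(b)] We have $N_\beta\geq0$. If $N_\beta>0$, then $\beta$ is the class of an irreducible rational curve on the blow-up in general points.
\item[(c)] If $\beta=(d;m)$ and $c(\beta)\geq1$, then
\begin{multline*}
d^2m_iN_\beta=\big(d^2-(m_i-1)^2\big)N_{\beta+E_i}\\
+\sum N_{\beta'}N_{\beta''}(\beta'\cdot\beta'')\big(d'd''m_i'm_i''-(d'm_i'')^2\big)\binom{c(\beta)-1}{c(\beta')-1}.
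\end{multline*}
The sum goes over $\beta'+\beta''=\beta+E_i$ with $d',d'',c(\beta'),c(\beta'')\geq1$.
\end{itemize}
\end{theorem}

Parts (b) and (c) are only needed for the upper bound in Corollary \ref{cor:growth}.

\section{Rational curves on walls}\label{sec:walls}

\subsection{Wall numbers}
Fix $r\geq4$ and a smooth cubic $\Gamma\subset\PP^2$. We take a flex $o$ as the origin of its group law.

\begin{construction}[Blowing up along the cubic]\label{constr:family}
Let $T:=\Gamma^r$, $\cX_0:=\PP^2\times T$ and $\cG_0:=\Gamma\times T$. Suppose that $\cX_{i-1}$ and a divisor $\cG_{i-1}\cong\Gamma\times T$ in it are defined. Let $\sigma_i:T\to\cG_{i-1}$ be the section $t\mapsto(t_i,t)$. Let $\cX_i$ be the blow-up of $\cX_{i-1}$ along $\sigma_i(T)$, and let $\cG_i\cong\Gamma\times T$ be the strict transform of $\cG_{i-1}$.

Put $\cX:=\cX_r$ and $\cG:=\cG_r$. The projection $p:\cX\to T$ is smooth and projective. We denote the total transforms of the line class and of the exceptional divisors by $H$ and $E_i$. This identifies $I_r$ with the Picard lattice of every fiber $X_t$ and with a group of divisor classes on $\cX$. We have $\cG=3H-\sum E_i$, and $E_i$ restricts to $\sigma_i(T)$ on $\cG$.
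\end{construction}

\begin{definition}[Walls]
For $0\neq m\in\ZZ^r$ let $\Theta_m:=\{t\in T\mid\sum m_it_i=o\}$, and let $\theta_m\in H^2(T)$ be its class. For $0\neq\alpha=(d;m)\in Q$ we call $\Theta_\alpha:=\Theta_m$ the \textit{wall} of $\alpha$ and put $\theta_\alpha:=\theta_m$.
\end{definition}

The components of a wall are translates of each other, so they are homologous. Walls of classes that are not proportional have no common component. Since $T$ contains no rational curve, every genus zero stable map to $\cX$ lands in a fiber and has a class in $I_r$.

\begin{lemma}\label{lem:support}
Let $f:C\to X_t$ be a genus zero stable map of class $0\neq\alpha\in Q$. Then $f(C)$ is disjoint from $\cG$, and $t\in\Theta_\alpha$. Every component of $C$ that is not contracted has its class in $Q^+$. In particular $\alpha\in Q^+$.
\end{lemma}

\begin{proof}
No component of $C$ maps onto the elliptic curve $\Gamma=\cG\cap X_t$. So all components have nonnegative intersection number with $\Gamma$, and these numbers add up to $c(\alpha)=0$. Hence $f(C)$ misses $\Gamma$, and all components have classes in $Q$. The restriction $\mathcal{O}_\Gamma(3d\,o-\sum m_it_i)$ of $\alpha$ to $\Gamma$ is then trivial, which means $t\in\Theta_\alpha$.

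Let $(d';m')$ be the class of an irreducible component of $f(C)$. If $d'>0$, then the $m_i'$ are multiplicities of a plane curve of degree $d'$ at ordinary or infinitely near points. So $0\leq m_i'\leq d'$, and the class lies in $Q^+$ by \eqref{eq:coordinates}. If $d'=0$, the component is exceptional over $\PP^2$. All centers lie on the strict transforms of the smooth curve $\Gamma$, so exceptional components have classes $E_i$ or $E_i-E_j$ with $i<j$. Only the latter lie in $Q$, and they lie in $Q^+$.
\end{proof}

\begin{definition}[Wall numbers]
Let $0\neq\alpha\in Q$. The virtual class of $\Mbar_{0,0}(\cX,\alpha)$ has dimension $r-1=\dim\Theta_\alpha$. By Lemma \ref{lem:support}, we can push it forward to $\Theta_\alpha$. We obtain a cycle $B_\alpha$ which is a rational combination of the components of $\Theta_\alpha$. The \textit{wall number} $n_\alpha\in\QQ$ is defined by
\begin{align*}
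[B_\alpha]=n_\alpha\,\theta_\alpha\in H^2(T).
\end{align*}
It vanishes unless $\alpha\in Q^+$.
\end{definition}

\subsection{Cremona invariance}

\begin{lemma}\label{lem:weyl}
If $\alpha\in Q$ is not a multiple of $\gamma_i$, then $n_{s_i\alpha}=n_\alpha$.
\end{lemma}

\begin{proof}
We construct isogenies $g,h:T\to T$ with $g^*\Theta_{s_i\alpha}=h^*\Theta_\alpha$, and an isomorphism $g^*\cX\cong h^*\cX$ that identifies $s_i\alpha$ with $\alpha$. The isomorphism will be defined over an open set $V\subset T$ which meets every component of $h^*\Theta_\alpha$. Isogenies are \'etale, so this gives $g^*B_{s_i\alpha}=h^*B_\alpha$ and proves the lemma.

For $i\geq1$, let $h$ be the identity, let $g$ exchange $t_i$ and $t_{i+1}$, and let $V:=T\setminus\Theta_{\gamma_i}$. Over $V$ the $i$-th and the $(i+1)$-st center are disjoint, so the two blow-ups commute.

Let $i=0$. We may assume that $\alpha$ is not a multiple of $E_j-E_k$ with $j,k\leq3$, because these classes are fixed by $s_0$. Put $\tau:=t_1+t_2+t_3$ and $h(t):=3t$, and define
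\begin{align*}
g(t)_j:=3t_j-2\tau\quad(j\leq3),\qquad g(t)_j:=3t_j+\tau\quad(j>3).
\end{align*}
Then $g\circ g$ is multiplication by $9$, so $g$ is an isogeny. If $s_0\alpha=(d';m')$, then $\sum m_j=3d$ gives $\sum m'_jg(t)_j=\sum m_jh(t)_j$. Let $V$ be the set on which $3t_1,3t_2,3t_3$ are distinct and not collinear. It meets every component of $h^*\Theta_\alpha$ by our assumptions on $\alpha$.

Over $V$, the linear system $|2H-E_1-E_2-E_3|$ contracts the three lines through pairs of these points. It embeds $\Gamma$ by the complete linear system of $6o-(3t_1)-(3t_2)-(3t_3)$, for which $-\tau$ is a flex. So translation by $\tau$ identifies the new family of plane cubics with the constant family $\Gamma\subset\PP^2$. For $\{j,k,l\}=\{1,2,3\}$, the line through $3t_k$ and $3t_l$ is contracted to the point $-3t_k-3t_l+\tau=g(t)_j$. For $j>3$, the point $3t_j$ goes to $g(t)_j$. This is the required isomorphism, and it acts on $I_r$ by $s_0$.
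\end{proof}

\subsection{Comparison with the invariants of a surface}

\begin{proposition}\label{prop:compare}
Let $\alpha=(d;m)\in Q$ with $m_r=1$, and let $\beta:=\alpha+E_r\in I_{r-1}$. Then $n_\alpha=N_\beta$.
\end{proposition}

\begin{proof}
Choose $t'\in\Gamma^{r-1}$ outside of all the countably many walls, and let $X'$ be the corresponding blow-up. As in Lemma \ref{lem:support}, every rational curve in $X'$ meets $\Gamma$. Since $\Gamma\cdot\beta=1$, every genus zero stable map of class $\beta$ has domain $\PP^1$, is birational onto its image, and meets $\Gamma$ transversally in one point.

There are only finitely many such maps. Otherwise we would get a smooth curve $S$ and a dominant morphism $\PP^1\times S\to X'$ under which $\Gamma$ pulls back to $\{\infty\}\times S$. Pull back a nonzero $2$-form on $X'$ whose only pole is a simple one along $\Gamma$. On a general fiber this gives a nonzero section of $\omega_{\PP^1}(\infty)$, which is impossible. So $\Mbar_{0,0}(X',\beta)$ is a finite scheme. By deformation invariance its length is $N_\beta$.

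The restriction of $\cX$ to the curve $\{t'\}\times\Gamma$ is the blow-up $Y$ of $X'\times\Gamma$ along the diagonal $\Delta\subset\Gamma\times\Gamma$. As $m_r=1$, the class $\theta_\alpha$ has degree one on this curve. Hence $n_\alpha$ is the degree of $[\Mbar_{0,0}(Y,\alpha)]^{\vir}$. It remains to show that
\begin{align*}
\Mbar_{0,0}(Y,\alpha)\cong\Mbar_{0,0}(X',\beta).
\end{align*}

Let $f:\mathcal{C}\to X'$ be a family of stable maps of class $\beta$ over a scheme $S$. Then $f^{-1}(\Gamma)$ is a relative Cartier divisor of degree one, so it is the image of a section $s:S\to\mathcal{C}$. Let $q:=f\circ s:S\to\Gamma$. The scheme-theoretic preimage of $\Delta$ under $(f,q):\mathcal{C}\to X'\times\Gamma$ is the Cartier divisor $s(S)$. Therefore $(f,q)$ lifts uniquely to $Y$, and the lift has class $\alpha$.

Conversely, let $F:\mathcal{C}\to Y$ be a family of class $\alpha$. It induces $f:\mathcal{C}\to X'$ and $q:S\to\Gamma$. The map $F$ avoids $\cG$, while all fibers of $E_r\to\Delta$ meet $\cG$. So $Y\to X'$ contracts no component of the image of a fiber of $\mathcal{C}$, and $f$ is a family of stable maps of class $\beta$. We have $f^*\Gamma=F^*(\cG+E_r)=F^*E_r$ as divisors. Thus $(f,q)$ maps the section $f^{-1}(\Gamma)$ into $\Delta$, which says that $q=f\circ s$. The two constructions are inverse to each other.
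\end{proof}

\section{The quartic relation}\label{sec:quartic}

In this section we prove the following identity among wall numbers.

\begin{proposition}[Quartic relation]\label{prop:quartic}
Let $0\neq\alpha=(d;m)\in Q$, and let $u\in\ZZ^r$ satisfy $\langle u,\alpha\rangle=0$. Put
\begin{align*}
P_\alpha(u):=\sum_{i=1}^r m_i\Big(\sum_{j<i}(u_i-u_j)^4-9u_i^4\Big).
\end{align*}
Then
\begin{align}\label{eq:quartic}
P_\alpha(u)\,n_\alpha=\frac12\sum_{\alpha'+\alpha''=\alpha}(\alpha'\cdot\alpha'')\,\langle u,\alpha'\rangle^4\,n_{\alpha'}\,n_{\alpha''},
\end{align}
where the sum goes over ordered pairs of classes in $Q^+$.
\end{proposition}

\begin{notation}
We fix $\alpha$ and $u$ as in Proposition \ref{prop:quartic} and put $D:=\sum u_iE_i$, so that $D\cdot\alpha'=\langle u,\alpha'\rangle$ for all $\alpha'$. A dot denotes the intersection number in $I_r$, and products in $H^*(\cX)$ are written without a dot. We omit $p^*$ from the notation. With the standard basis $e_i$ of $\ZZ^r$, we abbreviate $\theta_i:=\theta_{e_i}$ and $\theta_{ij}:=\theta_{e_i-e_j}$. For $0\neq\alpha'\in Q$, the class swept out by the curves of class $\alpha'$ is
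\begin{align*}
Z_{\alpha'}:=\ev_*[\Mbar_{0,1}(\cX,\alpha')]^{\vir}\in H^4(\cX).
\end{align*}
\end{notation}

\subsection{Degenerating a cross-ratio}

\begin{lemma}\label{lem:wdvv}
In $H^4(T)$ we have
\begin{align*}
-p_*(D^2Z_\alpha)=\frac12\sum_{\alpha'+\alpha''=\alpha}\langle u,\alpha'\rangle^2\,p_*(Z_{\alpha'}Z_{\alpha''}).
\end{align*}
\end{lemma}

\begin{proof}
Choose $A\in I_r$ with $A\cdot\alpha\neq0$. Cap $[\Mbar_{0,4}(\cX,\alpha)]^{\vir}$ with $\ev_1^*D\,\ev_2^*D\,\ev_3^*A\,\ev_4^*A$ and with the pull-back of a point of $\Mbar_{0,4}$, and push the result forward to $T$. We evaluate this class at two boundary points of $\Mbar_{0,4}$, using the splitting and divisor axioms. By Lemma \ref{lem:support}, only splittings into classes in $Q^+\cup\{0\}$ occur.

Since $D\cdot\alpha=0$, a splitting $\alpha=0+\alpha$ contributes nothing if an insertion $D$ lies on the part of class $\alpha$. Therefore the points $(12|34)$ and $(13|24)$ give the two sides of
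\begin{multline*}
(A\cdot\alpha)^2p_*(D^2Z_\alpha)+\sum(D\cdot\alpha')^2(A\cdot\alpha'')^2\,p_*(Z_{\alpha'}Z_{\alpha''})\\
=\sum(D\cdot\alpha')(A\cdot\alpha')(D\cdot\alpha'')(A\cdot\alpha'')\,p_*(Z_{\alpha'}Z_{\alpha''}).
\end{multline*}
Using $D\cdot\alpha''=-D\cdot\alpha'$ and dividing by $A\cdot\alpha$, we get
\begin{align*}
-(A\cdot\alpha)\,p_*(D^2Z_\alpha)=\sum(D\cdot\alpha')^2(A\cdot\alpha'')\,p_*(Z_{\alpha'}Z_{\alpha''}).
\end{align*}
Averaging over the exchange of $\alpha'$ and $\alpha''$ replaces $A\cdot\alpha''$ by $\frac12A\cdot\alpha$.
\end{proof}

\subsection{Intersection products on the family}

\begin{lemma}\label{lem:Z}
For nonzero $\alpha',\alpha''\in Q$ and $A\in I_r$ we have
\begin{align*}
p_*(AZ_{\alpha'})=(A\cdot\alpha')\,n_{\alpha'}\theta_{\alpha'}\qquad\text{and}\qquad p_*(Z_{\alpha'}Z_{\alpha''})=(\alpha'\cdot\alpha'')\,n_{\alpha'}n_{\alpha''}\,\theta_{\alpha'}\theta_{\alpha''}.
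\end{align*}
\end{lemma}

\begin{proof}
The first formula is the divisor axiom. By the Leray--Hirsch theorem, $H^*(\cX)$ is a free $H^*(T)$-module with basis $1,H,E_1,\dots,E_r,H^2$. The coefficient of $H^2$ in $Z_{\alpha'}$ is $p_*Z_{\alpha'}$. It vanishes, because the virtual class of $\Mbar_{0,1}(\cX,\alpha')$ is pulled back from $\Mbar_{0,0}(\cX,\alpha')$ and the map to $T$ factors through this space. The intersection form on $I_r$ is nondegenerate, so the first formula determines the coefficients of $H,E_1,\dots,E_r$. We obtain
\begin{align*}
Z_{\alpha'}=n_{\alpha'}\theta_{\alpha'}\,\alpha'+\zeta_{\alpha'}\quad\text{with}\quad\zeta_{\alpha'}\in H^4(T),
\end{align*}
where $\alpha'$ is regarded as a divisor class on $\cX$. Since $p_*$ kills $1$ and $I_r$, the classes $\zeta_{\alpha'}$ and $\zeta_{\alpha''}$ do not contribute to $p_*(Z_{\alpha'}Z_{\alpha''})$. The second formula follows.
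\end{proof}

\begin{lemma}\label{lem:square}
Modulo the ideal of $H^*(\cX)$ generated by $\cG$, we have
\begin{align*}
-D^2\equiv\sum_{i=1}^r\Big(\sum_{j<i}(u_i-u_j)^2\theta_{ij}-9u_i^2\theta_i\Big)E_i.
\end{align*}
\end{lemma}

\begin{proof}
If $A$ is a divisor class on $\cX_{i-1}$, then $AE_i=(\sigma_i^*A)E_i$. We have $\sigma_i^*H=3\theta_i$, and $\sigma_i^*E_j=\theta_{ij}$ for $j<i$. Hence
\begin{align*}
HE_i=3\theta_iE_i\qquad\text{and}\qquad E_jE_i=\theta_{ij}E_i\quad(j<i).
\end{align*}
Multiplying $\cG=3H-\sum E_j$ by $E_i$ gives
\begin{align*}
E_i^2\equiv\Big(9\theta_i-\sum_{j<i}\theta_{ij}\Big)E_i-\sum_{k>i}\theta_{ik}E_k.
\end{align*}
Insert these formulas into $D^2=\sum_iu_i^2E_i^2+2\sum_{j<i}u_iu_jE_jE_i$. The coefficient of $\theta_iE_i$ is $9u_i^2$. For $j<i$, the coefficient of $\theta_{ij}E_i$ is $-u_i^2-u_j^2+2u_iu_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quartic}]
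By Lemma \ref{lem:support}, we have $\cG Z_\alpha=0$. So Lemmas \ref{lem:wdvv}, \ref{lem:Z} and \ref{lem:square} combine to the identity
\begin{align}\label{eq:onT}
n_\alpha\theta_\alpha\sum_{i=1}^rm_i\Big(\sum_{j<i}(u_i-u_j)^2\theta_{ij}-9u_i^2\theta_i\Big)
=\frac12\sum(\alpha'\cdot\alpha'')\langle u,\alpha'\rangle^2n_{\alpha'}n_{\alpha''}\,\theta_{\alpha'}\theta_{\alpha''}
\end{align}
in $H^4(T)$. Choose $v\in\ZZ^r$ with $\langle v,m\rangle\neq0$, and pull \eqref{eq:onT} back along
\begin{align*}
\iota:\Gamma\times\Gamma\to T,\qquad(z,w)\mapsto(u_iz+v_iw)_i.
\end{align*}
An integer $2\times2$ matrix defines an endomorphism of $\Gamma\times\Gamma$ whose degree is the square of the determinant. Thus for nonzero $a,b\in\ZZ^r$
\begin{align*}
\int_{\Gamma\times\Gamma}\iota^*(\theta_a\theta_b)=\big(\langle u,a\rangle\langle v,b\rangle-\langle v,a\rangle\langle u,b\rangle\big)^2.
\end{align*}
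As $\langle u,m\rangle=0$, this equals $\langle u,a\rangle^2\langle v,m\rangle^2$ both for $b=m$ and for $b=m-a$. Up to the common factor $\langle v,m\rangle^2$, the classes $\theta_\alpha\theta_{ij}$, $\theta_\alpha\theta_i$ and $\theta_{\alpha'}\theta_{\alpha''}$ therefore integrate to $(u_i-u_j)^2$, $u_i^2$ and $\langle u,\alpha'\rangle^2$. This turns \eqref{eq:onT} into \eqref{eq:quartic}.
\end{proof}

\section{Counting rational curves using wall numbers}\label{sec:main}

We now choose $u$ such that the quartic relation can be solved for $n_\alpha$. This gives our main result.

\begin{theorem}\label{thm:main}
Let $r\geq4$. The wall numbers vanish outside of $Q^+$. For $\alpha=(d;m)\in Q^+$, they are determined by induction on the height through the following rules.
\begin{itemize}
\item[(a)] If $\alpha=k\gamma_i$, then $n_\alpha=1/k^5$.
\item[(b)] If $\alpha\cdot\gamma_i<0$ and $\alpha$ is not a multiple of $\gamma_i$, then $n_\alpha=n_{s_i\alpha}$.
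\item[(c)] If $\alpha$ is reduced, then
\begin{align}\label{eq:main}
n_\alpha=\frac{1}{2P(\alpha)}\sum_{\substack{\alpha'+\alpha''=\alpha\\ \alpha',\alpha''\in Q^+}}(\alpha'\cdot\alpha'')\,(m_2m_1'-m_1m_2')^4\,n_{\alpha'}\,n_{\alpha''},
\end{align}
where
\begin{align*}
P(\alpha):=3(d-m_1-m_2)(m_1^4+m_2^4)+(m_1+m_2)\big(2(m_1-m_2)^4+m_2^3(2m_1+m_2)\big).
\end{align*}
Here $P(\alpha)>0$, and $\alpha'\cdot\alpha''\geq0$ in every summand.
\end{itemize}
Moreover, every class $\beta=(d;m)$ with $c(\beta)\geq1$ satisfies
\begin{align}\label{eq:Nn}
N_{(d;m)}=n_{(d;\,m,1^{c(\beta)})},
\end{align}
where $m$ is padded with zeros if it has fewer than three entries. Thus all genus zero Gromov--Witten invariants of all blow-ups of the plane are obtained from $1$ by a recursion with nonnegative coefficients.
\end{theorem}

\begin{proof}
The vanishing outside of $Q^+$ is Lemma \ref{lem:support}, and rule (b) is Lemma \ref{lem:weyl}. Formula \eqref{eq:Nn} follows from Theorem \ref{thm:GP}(a) and Proposition \ref{prop:compare}.

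We prove (a). If $\gamma_i\cdot\gamma_j=1$, then $s_j\gamma_i=s_i\gamma_j=\gamma_i+\gamma_j$. So Lemma \ref{lem:weyl} gives $n_{k\gamma_i}=n_{k(\gamma_i+\gamma_j)}=n_{k\gamma_j}$. The Dynkin diagram is connected, hence $n_{k\gamma_i}$ does not depend on $i$. Proposition \ref{prop:compare} gives $n_{\gamma_{r-1}}=N_{E_{r-1}}=1$, which is the case $k=1$. It follows that $n_{l\gamma_1+\gamma_2}=1$ for $l=0,1$. For $l\geq2$ this number vanishes, because $s_1(l\gamma_1+\gamma_2)=(1-l)\gamma_1+\gamma_2\notin Q^+$. Now let $k\geq2$. Apply \eqref{eq:quartic} to $k\gamma_1+\gamma_2$, with a vector $u$ such that $\langle u,\gamma_1\rangle\neq0$. Only the splittings $\{k\gamma_1,\gamma_2\}$ and $\{(k-1)\gamma_1,\gamma_1+\gamma_2\}$ contribute, and we get
\begin{align*}
0=k^5n_{k\gamma_1}-(k-1)^5n_{(k-1)\gamma_1}.
\end{align*}
This proves (a) by induction on $k$.

For (c), apply \eqref{eq:quartic} with $u=(m_2,-m_1,0,\dots,0)$. Then $\langle u,\alpha'\rangle=m_2m_1'-m_1m_2'$. Since $m_3+\dots+m_r=3d-m_1-m_2$, we have
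\begin{align*}
P_\alpha(u)=(3d-m_1-m_2)(m_1^4+m_2^4)+m_2(m_1+m_2)^4-9m_1m_2(m_1^3+m_2^3),
\end{align*}
and expanding shows that this equals $P(\alpha)$. The two sign statements follow from Lemma \ref{lem:reduced}.

Finally, every class in $Q^+$ falls under one of the three rules, and the right-hand sides in (b) and (c) only involve classes of smaller height.
\end{proof}

\begin{remark}
The wall of $k\gamma_i$ has $k^2$ components, and curves appear on only one of them. So rule (a) agrees with the multiple cover contribution $1/k^3$ of Aspinwall and Morrison \cite{AM}.
\end{remark}

\begin{example}
Let $\alpha=(4;2,1^{10})$. Then $P(\alpha)=72$. The table lists the unordered splittings that contribute to \eqref{eq:main}. The wall numbers in it come from rules (a) and (b) and from Example \ref{ex:cubic}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|}\hline
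$\alpha'$ & choices & $\alpha'\cdot\alpha''$ & $(m_1'-2m_2')^4$ & $n_{\alpha'}n_{\alpha''}$ & total\\\hline
$E_1-E_2$ & $1$ & $3$ & $81$ & $1$ & $243$\\
$E_1-E_i$, $i\geq3$ & $9$ & $3$ & $1$ & $1$ & $27$\\
$E_2-E_i$, $i\geq3$ & $9$ & $2$ & $16$ & $12$ & $3456$\\
line through $t_1$ & $45$ & $2$ & $1$ & $12$ & $1080$\\
line through $t_2$, not $t_1$ & $36$ & $3$ & $16$ & $1$ & $1728$\\
conic through $t_1,t_2$ & $126$ & $3$ & $1$ & $1$ & $378$\\\hline
\end{tabular}
\end{center}
The sum is $6912=72\cdot96$, so $N_{(4;2)}=96$. In the same way, the class $(4;1^{12})$ gives
\begin{align*}
18\,N_{(4;0)}=72\cdot96+270\cdot12+1008=18\cdot620.
\end{align*}
Both values agree with \cite{GP}. Wall numbers need not be integers: for $\alpha=(6;2^9)$ the recursion gives $n_\alpha=12+12/2^5$.
\end{example}

\begin{corollary}\label{cor:roots}
Let $\beta=(d;m)$ with $d\geq1$ and $c(\beta)\geq1$, and let $\alpha=(d;m,1^{c(\beta)})\in I_r$ be the class in \eqref{eq:Nn}. Then $N_\beta>0$ if and only if $\alpha$ is a root of $\mathsf{E}_r$.
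\end{corollary}

\begin{proof}
Suppose that $n_\alpha>0$. By Theorem \ref{thm:main}, reflections take $\alpha$ to a reduced class or to some $k\gamma_i$. In the second case $k=1$, since $\alpha$ is primitive, so $\alpha$ is a real root. A reduced class has connected support, because a component of the support without $\gamma_0$ would span a negative definite lattice. So reduced classes are imaginary roots by \cite[Theorem 5.4]{Kac}.

Conversely, we show by induction on the height that $n_\alpha>0$ for every positive root $\alpha$. By rules (a) and (b) we may assume that $\alpha$ is reduced. The positive part of $\mathsf{E}_r$ is generated by the simple root vectors, so $\alpha-\gamma_i$ is a positive root for some $i$. Choose $u$ with $\langle u,\alpha\rangle=0$ and $\langle u,\gamma_i\rangle\neq0$. All summands in \eqref{eq:quartic} are nonnegative. The one with $\alpha'=\gamma_i$ is positive, as $\gamma_i\cdot(\alpha-\gamma_i)\geq2$. Thus $n_\alpha\neq0$, and $n_\alpha\geq0$ by Theorem \ref{thm:main}.
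\end{proof}

On a blow-up in at least three very general points, every ample class of positive anticanonical degree is Cremona equivalent to a class as in the next corollary. Cremona transformations do not change the invariants \cite[Section 5.1]{GP}.

\begin{corollary}\label{cor:growth}
Let $\beta=(d;m_1,\dots,m_l)$ with $l\geq3$, $m_1\geq\dots\geq m_l\geq1$ and $d\geq m_1+m_2+m_3$. Assume that $\beta^2>0$ and $c:=c(\beta)\geq1$. Then $N_{k\beta}>0$ for all $k\geq1$, and the limit
\begin{align*}
\lim_{k\to\infty}\left(\frac{N_{k\beta}}{(kc)!}\right)^{1/k}
\end{align*}
exists and is positive and finite. In particular, $\log N_{k\beta}=ck\log k+O(k)$.
\end{corollary}

\begin{proof}
Put $r:=l+kc$. The class $\alpha:=(kd;km,1^{kc})\in I_r$ is reduced, so $N_{k\beta}>0$ by Corollary \ref{cor:roots}.

Let $0<j<k$. Apply \eqref{eq:quartic} with $u=e_{r-1}-e_r$, for which $P_\alpha(u)=2r-6$. All summands are nonnegative. We keep only the splittings in which one part consists of $j\beta$ and of $jc$ of the last $kc$ points, including point $r-1$ and excluding point $r$. By Lemma \ref{lem:weyl} and \eqref{eq:Nn}, the two parts have wall numbers $N_{j\beta}$ and $N_{(k-j)\beta}$. Their intersection number is $j(k-j)\beta^2\geq1$. Hence
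\begin{align*}
(2r-6)\,N_{k\beta}\geq\binom{kc-2}{jc-1}N_{j\beta}N_{(k-j)\beta}.
\end{align*}
So $a_k:=N_{k\beta}/(kc-1)!$ satisfies $a_k\geq a_ja_{k-j}/(Ck^2)$ for a constant $C$ that depends only on $\beta$. Then $b_k:=a_k/(21Ck^2)$ satisfies $b_k\geq b_jb_{k-j}$ for $k/3\leq j\leq2k/3$. Taking $j=\lfloor k/2\rfloor$ shows that $b_k\geq b_1^k$. By the extension of Fekete's lemma due to de Bruijn and Erd\H{o}s \cite{dBE}, supermultiplicativity in this range implies that $b_k^{1/k}$ has a limit in $[b_1,\infty]$.

It remains to bound $a_k$ exponentially. In Theorem \ref{thm:GP}(c), the binomial coefficient is symmetric in $\beta'$ and $\beta''$. So we may replace the factor $d'd''m_i'm_i''-(d'm_i'')^2$ by $-\frac12(d'm_i''-d''m_i')^2$. By Theorem \ref{thm:GP}(b), a summand with $N_{\beta'}N_{\beta''}\neq0$ has $\beta'\cdot\beta''\geq0$ or $\beta'=\beta''$. Thus the sum is at most zero. This means that lowering a multiplicity $x\geq1$ by one multiplies the invariant by at least $x$. Repeating this gives
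\begin{align*}
N_{k\beta}\leq\frac{N_{(kd;0)}}{(km_1)!\cdots(km_l)!}.
\end{align*}
Di Francesco and Itzykson \cite{DFI} proved that $N_{(e;0)}\leq(3e)!\,C_0^{\,e}$ for a constant $C_0$. As $3kd=kc+\sum km_i$, the multinomial theorem gives $N_{k\beta}\leq(kc)!\,(l+1)^{3kd}C_0^{\,kd}$.
\end{proof}

\end{document}
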